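\documentclass[prd,twocolumn,floatfix,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{booktabs,bm}

\begin{document}

\title{The resonance parameters that $\omega(4S)$--$\omega(3D)$ interference
can produce in $e^+e^-$ annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isoscalar structures seen by BESIII near 2.2 GeV have different masses and
widths in different final states. This has been attributed to the interference
of the $\omega(4S)$ and $\omega(3D)$, on the basis of fits to two channels with
model couplings. We give this explanation an exact form that holds for all
couplings and phases. For a class of dense energy scans with a floating
continuum, a single Breit-Wigner fit to two interfering states can return a
given mass and width if and only if $O_1+O_2\ge1$, where $O_k$ is an elementary
overlap between the fitted pole and the $k$th true pole. The fitted mass and
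width also determine, in closed form, the relative strength and phase of the two
signals and the fraction of the signal that the fit misses. Applied as an
approximation to the BESIII scan, the criterion admits all five reported
$\omega\eta$, $\omega\eta'$ and $\omega\pi\pi$ structures with the predicted
poles, including the one whose width of 59 MeV is well below that of either
state. The $Y(2119)$ is also admitted if the $\omega(4S)$ lies 30 MeV lower. The
poles of the proposed $4S$-$3D$ mixing scheme require a width of at least 130 MeV
at the mass measured in $\omega\pi^0\pi^0$, whatever their couplings, which is
$2.3\sigma$ above the reported width.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Highly excited light mesons probe the strong interaction where confinement and
open decay channels are both important. Above 2 GeV their widths are comparable
with their spacings. A peak in a cross section then need not correspond to one
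state, and this is a basic obstacle to building the meson families from $e^+e^-$
data.

The $\omega$ family is a clear example. The BESIII Collaboration has found
structures near 2.2 GeV in $e^+e^-\to\omega\eta$ \cite{BESeta},
$\omega\pi^0\pi^0$ \cite{BESpi0}, $\omega\pi^+\pi^-$ \cite{BESpipi},
$\omega\eta'$ \cite{BESetap}, and $\rho\pi$ and $\rho(1450)\pi$ \cite{BES3pi}.
Each analysis used one Breit-Wigner resonance on a smooth continuum. As
Table~\ref{tab:exp} shows, the fitted masses span 113 MeV and the widths differ
by almost a factor of three, although the errors are large.

\begin{table}[b]
\caption{Resonance parameters reported by BESIII, in MeV. A dagger marks a
combined fit to several channels. The three $\omega\pi\pi$ entries share data.
For $\omega\eta$ we use the values of the journal version.}\label{tab:exp}
\begin{tabular}{lcc}
\toprule
Final state & $M$ & $\Gamma$\\
\midrule
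$\omega\eta$ \cite{BESeta} & $2176\pm24\pm3$ & $89\pm50\pm5$\\
$\omega\pi^0\pi^0$ \cite{BESpi0} & $2222\pm7\pm2$ & $59\pm30\pm6$\\
$\omega\pi\pi$, total \cite{BESpipi} & $2232\pm19\pm27$ & $93\pm53\pm20$\\
$\omega\pi\pi$, subprocesses$^\dagger$ \cite{BESpipi}
 & $2200\pm11\pm17$ & $74\pm20\pm24$\\
$\omega\eta'$ \cite{BESetap} & $2153\pm30\pm31$ & $167\pm77\pm7$\\
$\rho\pi$, $\rho(1450)\pi^\dagger$ \cite{BES3pi}
 & $2119\pm11\pm15$ & $69\pm30\pm5$\\
\bottomrule
\end{tabular}
\end{table}

Zhou, Wang and Liu \cite{Zhou} fitted the first two cross sections with the
$\omega(4S)$ and $\omega(3D)$ of an unquenched potential model \cite{Wang},
using calculated couplings and free phases. They found that the $\omega(4S)$
dominates $\omega\eta$ while both states matter in $\omega\pi^0\pi^0$, and they
ascribed the different resonance parameters to interference. Later, Bai, Zhou
and Liu \cite{Bai} explained the last entry of Table~\ref{tab:exp}, the
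$Y(2119)$, by a $4S$-$3D$ mixing angle near $-31^\circ$, which moves each pole by
about 60 MeV. Both proposals are reviewed in Ref.~\cite{Review}.

Neither work calculates the mass and width that a single Breit-Wigner fit would
return for two interfering states. It has therefore remained open how far
interference can displace these parameters, which values it can never produce,
and whether one pair of poles can serve all channels. The well-studied
multiple-solution problem \cite{Bukin,Yuan} does not address this, since there
the fit contains the correct number of resonances and all solutions share the
same poles.

In this work we solve the problem analytically for a class of dense scans. Let
$(M_k,\Gamma_k)$, $k=1,2$, be the true parameters. We show that the fit can
return $(M,\Gamma)$ if and only if
\begin{equation}
O_1+O_2\ge1,\label{crit}
\end{equation}
where
\begin{equation}
O_k=\frac{4M\Gamma M_k\Gamma_k}
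{(M^2-M_k^2)^2+(M\Gamma+M_k\Gamma_k)^2}.\label{Ok}
\end{equation}
No coupling, phase or continuum parameter appears in this condition. We also
invert the relation, so that a published $(M,\Gamma)$ gives the relative strength
and phase of the two signals without a new fit. The interference picture itself
is due to Ref.~\cite{Zhou}. What we add is its exact range of validity, together
with an application to all six measurements.

Section~\ref{sec2} specifies the fit and contains the derivations. In
Sec.~\ref{sec3} the formulas are compared with Table~\ref{tab:exp} and with
Refs.~\cite{Zhou,Bai}. Section~\ref{sec4} summarizes the results and their
limits.

\section{Describing a single Breit-Wigner fit to two interfering states}
\label{sec2}

\subsection{The $\omega$ poles around 2.2 GeV}

We denote the true poles and the fitted pole by
\begin{equation}
p_k=M_k^2-i\gamma_k,\qquad p=M^2-i\gamma,
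\end{equation}
with $\gamma_k=M_k\Gamma_k>0$, $\gamma=M\Gamma>0$ and $p_1\ne p_2$. The
derivations hold for any such poles. Table~\ref{tab:poles} lists the three pairs
used later. Set I is the unmixed $\omega(4S)$ and $\omega(3D)$ \cite{Wang} used in
Ref.~\cite{Zhou}, and set II is the mixed pair of Ref.~\cite{Bai}. Set III is an
example of our own, in which the $\omega(4S)$ of set I is lowered by 30 MeV.

\begin{table}[htb]
\caption{Input masses and widths, in MeV.}\label{tab:poles}
\begin{tabular}{lcccc}
\toprule
 & $M_1$ & $\Gamma_1$ & $M_2$ & $\Gamma_2$\\
\midrule
Set I, unmixed \cite{Wang} & 2180 & 104 & 2283 & 94\\
Set II, mixed \cite{Bai} & 2119 & 66.9 & 2340 & 147.3\\
Set III & 2150 & 104 & 2283 & 94\\
\bottomrule
\end{tabular}
\end{table}

Since $|p^*-p_k|^2=|p-p_k|^2+4\gamma\gamma_k$, we can define angles
$0<\alpha_k\le\pi/2$ by
\begin{equation}
\sin\alpha_k=\frac{2\sqrt{\gamma\gamma_k}}{|p^*-p_k|},\qquad
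\cos\alpha_k=\frac{|p-p_k|}{|p^*-p_k|}.\label{alpha}
\end{equation}
Then $O_k=\sin^2\alpha_k$, and Eq.~(\ref{crit}) is equivalent to
$\alpha_1+\alpha_2\ge\pi/2$.

\subsection{The cross section and the fit}\label{sec2B}

Let $y(s)$ be the cross section divided by a known phase-space factor. We write
\begin{equation}
y=\sum_j|\mathcal M_j|^2,\qquad
\mathcal M_j=C_j(s)+\sum_{k=1}^{2}\frac{g_{jk}(s)}{s-p_k}.\label{amp}
\end{equation}
Here $j$ labels the incoherent final configurations, such as helicities or
partial waves. All cascade decays and their phases are contained in $g_{jk}$. The
continuum $C_j$ and the couplings $g_{jk}$ vary slowly and are represented by
polynomials. Partial fractions then give
\begin{equation}
y(s)=B(s)+2\,{\rm Re}\sum_{k=1}^{2}\frac{R_k}{s-p_k},\label{y}
\end{equation}
where $B$ is a real polynomial and
\begin{equation}
R_k=\sum_j g_{jk}(p_k)\,[\mathcal M_j(p_k^*)]^*.\label{Rk}
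\end{equation}
Equation~(\ref{y}) includes the squared resonance terms and every interference
term, so the resonances need not be weak.

Every complex pair $(R_1,R_2)$ comes from some amplitude of the form
(\ref{amp}). Indeed, for a large enough constant $B$, the quartic
$y\,|s-p_1|^2|s-p_2|^2$ is positive on the real axis. It therefore equals
$|n(s)|^2$ for a quadratic $n$, and $\mathcal M=n/[(s-p_1)(s-p_2)]$ is such an
amplitude. We assume throughout that $R_1$ and $R_2$ do not both vanish.

For the same reason, one resonance on a continuum has the line shape
\begin{equation}
y_{\rm fit}(s)=b(s)+2\,{\rm Re}\frac{R}{s-p}.\label{yfit}
\end{equation}
The usual constructive and destructive solutions correspond to the same $R$ and
$p$. We let $R$ be any complex number, without imposing positivity on
$y_{\rm fit}$, and minimize
\begin{equation}
\chi^2=\int_{-\infty}^{\infty}ds\,W(s)\,(y-y_{\rm fit})^2,\qquad
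W=\frac{1}{|Q(s)|^2}.\label{chi}
\end{equation}
This describes a dense scan whose data equal their expected values, with inverse
variance $W$ per unit $s$.

In Eq.~(\ref{chi}), $Q$ is any polynomial of degree $m$ without real zeros, and
the fit floats $m$ continuum parameters. That is, $b-B$ runs over all real
polynomials of degree below $m$. Such weights are of the Bernstein-Szeg\H{o} type
\cite{Szego}. The case $m=0$ is a uniform scan with a known continuum. The case
$m=1$ is a Lorentzian window of any center and size with a floating constant. For
$m=2$ the level and slope of the continuum both float, and $W$ can have two
peaks, like the large BESIII samples at 2.125 and 2.396 GeV.

The continuum can be eliminated exactly. Reflecting a zero of $Q$ in the real
axis leaves $W$ unchanged, so we place all zeros in the upper half plane. Define
\begin{equation}
r_k=\frac{R_k}{Q(p_k)},\quad r=\frac{R}{Q(p)},\quad
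F(s)=\sum_{k=1}^{2}\frac{r_k}{s-p_k},\label{rk}
\end{equation}
and $G=F-r/(s-p)$. For any $q$, the polynomial $[Q(s)-Q(q)]/(s-q)$ has degree
below $m$. Hence
\begin{equation}
y-y_{\rm fit}=\beta+2\,{\rm Re}(QG),
\end{equation}
where $\beta$ again runs over all real polynomials of degree below $m$. The
integrand of Eq.~(\ref{chi}) becomes
\begin{equation}
\frac{\beta^2}{|Q|^2}+2|G|^2
+2\,{\rm Re}\,\frac{QG^2+2\beta G}{\bar Q},
\end{equation}
with $\bar Q(s)=[Q(s^*)]^*$. The last fraction has no pole in the upper half plane
and falls at least as $s^{-2}$, so its integral vanishes. The best continuum is
thus $\beta=0$, which leaves
\begin{equation}
\chi^2=2\int ds\,\Big|F(s)-\frac{r}{s-p}\Big|^2.\label{H2}
\end{equation}
The scan enters only through the rescaling (\ref{rk}) of the residues.

To minimize over $r$, we use $\int ds\,|s-p|^{-2}=\pi/\gamma$ and
$\int ds\,F/(s-p^*)=2\pi iF(p^*)$. The result is
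\begin{equation}
\chi^2(p)=\chi_0^2-Z^2(p),\qquad Z(p)=\sqrt{8\pi\gamma}\,|F(p^*)|.\label{Z}
\end{equation}
Here $\chi_0^2$ belongs to the fit without a resonance, so $Z^2$ is the gain in
$\chi^2$ from which an experiment obtains its significance. The function $Z$ tends
to zero for $\gamma\to0$ and for $|p|\to\infty$. It therefore attains a maximum
$Z_{\max}>0$, and we call any point where it does so a \emph{fitted pole}.

In a combined fit of independent channels with a common $p$, each channel has its
own $Q$, $b$ and $R$. Equation~(\ref{Z}) then holds with $F$ a vector in channel
space and $|F|$ its Euclidean norm.

Equation~(\ref{H2}) is the least-squares rational approximation problem of
systems theory. Its stationarity conditions are classical \cite{ML}, and the
error as a function of the trial pole is studied, for example, in
Ref.~\cite{VanDooren}. The question here is where the global minimum can lie when
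the residues are arbitrary.

\subsection{The attainable resonance parameters}\label{sec2C}

Our main result has two parts, valid for single and combined fits.

(i) If $O_1+O_2<1$ at $p$, then for all couplings
\begin{equation}
Z(p)\le Z_{\max}\sin(\alpha_1+\alpha_2).\label{bound}
\end{equation}
Thus $p$ is never a fitted pole, and $\chi^2(p)$ exceeds its minimum by at least
$Z_{\max}^2\cos^2(\alpha_1+\alpha_2)$. This bound cannot be improved.

(ii) If $O_1+O_2\ge1$ at $p$, there are couplings for which $p$ is a fitted pole.
If $O_1+O_2>1$, it is the only fitted pole for these couplings.

\emph{Derivation of (i).} The numerator of $F$ is at most linear in $s$, so we
may write
\begin{equation}
F(s)=\frac{c_1\sqrt{\gamma_1}\,(s-p_2^*)+c_2\sqrt{\gamma_2}\,(s-p_1^*)}
{\sqrt{2\pi}\,(s-p_1)(s-p_2)}
\end{equation}
with complex constants, or constant vectors, $c_1$ and $c_2$. Put
$(p-p_1)/(p-p_2)=te^{i\psi}$ with $t\ge0$. Equations (\ref{alpha}) and (\ref{Z})
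give
\begin{eqnarray}
Z&=&|c_1\sin\alpha_1\cos\alpha_2+c_2e^{-i\psi}\cos\alpha_1\sin\alpha_2|
\nonumber\\
&=&\sin(\alpha_1+\alpha_2)\,h(\lambda),\label{Zh}
\end{eqnarray}
where
\begin{equation}
h(\lambda)=|(1-\lambda)c_1+\lambda c_2e^{-i\psi}|,\qquad
\frac{\lambda}{1-\lambda}=t\sqrt{\frac{\gamma_2}{\gamma_1}}.
\end{equation}

Now keep $\psi$ fixed and let $t$ run from $0$ to $\infty$. The trial pole follows
a circular arc on the Riemann sphere from $p_1$ through $p$ to $p_2$, while
$\lambda$ increases from 0 to 1. If the arc leaves the lower half plane, we set
$\alpha_k=0$ there, which keeps the angles continuous.

The sum $\alpha_1+\alpha_2$ exceeds $\pi/2$ at both ends of the arc and is below
$\pi/2$ at $p$. It therefore equals $\pi/2$ at two points $q_-$ and $q_+$ of the
lower half plane, one on each side of $p$. At these points Eq.~(\ref{Zh}) reads
$Z=h$. Since $h$ is convex in $\lambda$, its value at $p$ obeys
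\begin{equation}
h\le\max\{Z(q_-),Z(q_+)\}\le Z_{\max},
\end{equation}
which proves Eq.~(\ref{bound}). For $c_1=1$ and $c_2=e^{i\psi}$, one has $h\le1$
for every trial pole and $h=1$ on the arc. Then $Z_{\max}=1$, and
Eq.~(\ref{bound}) is an equality.

\emph{Derivation of (ii).} It is enough to treat one channel, because all
components of $F$ can be chosen proportional. For $r\ne0$ take
\begin{equation}
F(s)=\frac{r}{s-p}\left[1-\frac{(p-p_1)(p-p_2)(s-p^*)^2}
{(s-p_1)(s-p_2)(p-p^*)^2}\right].\label{Fp}
\end{equation}
If $p\ne p_1,p_2$, the bracket vanishes at $s=p$. If $p$ equals $p_1$ or $p_2$, the
bracket is 1. In either case $F$ has the form (\ref{rk}).

Introduce the variables
\begin{equation}
u=\frac{s-p}{s-p^*},\quad a_k=\frac{p_k-p}{p_k-p^*},\quad \xi=u-a_1-a_2,
\end{equation}
for which $|a_k|^2=1-O_k$. The bracket in Eq.~(\ref{Fp}) is
\begin{equation}
1-\frac{a_1a_2}{(u-a_1)(u-a_2)}=\frac{u\xi}{u\xi+a_1a_2}.\label{bracket}
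\end{equation}
For another trial pole $q$, with $\gamma_q=-{\rm Im}\,q>0$, evaluate $u$ at
$s=q^*$. Then $1-|u|^{-2}=4\gamma\gamma_q/|q^*-p|^2$, and Eq.~(\ref{Z}) yields
\begin{equation}
\frac{Z^2(q)}{Z^2(p)}=\frac{(|u|^2-1)\,|\xi|^2}{|u\xi+a_1a_2|^2}.\label{Zratio}
\end{equation}
The denominator and numerator are related by the identity
\begin{eqnarray}
&&|u\xi+a_1a_2|^2-(|u|^2-1)|\xi|^2\nonumber\\
&&\quad=|a_1^*\xi+a_2\xi^*+a_1^*a_2|^2+(O_1+O_2-1)|\xi|^2.\qquad\label{sos}
\end{eqnarray}
To verify it, use $u=\xi+a_1+a_2$ and $O_1+O_2-1=1-|a_1|^2-|a_2|^2$. Both sides
expand to
\begin{equation}
|\xi|^2+|a_1a_2|^2+2\,{\rm Re}\,[a_1^*a_2^*\,\xi\,(\xi+a_1+a_2)].
\end{equation}
Hence $O_1+O_2\ge1$ implies $Z(q)\le Z(p)$ for every $q$. If $O_1+O_2>1$, the
inequality is strict for $\xi\neq0$ by Eq.~(\ref{sos}), while $Z(q)=0$ for
$\xi=0$. This completes the derivation.

A simple consequence is a limit on the distortion that any second resonance can
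cause. The condition $\cos\alpha_k\le d<1$ describes a disk in the $p$ plane, in
which
\begin{equation}
|M^2-M_k^2|\le\frac{2d\,\gamma_k}{1-d^2},\qquad
\frac{1-d}{1+d}\le\frac{\gamma}{\gamma_k}\le\frac{1+d}{1-d}.\label{disk}
\end{equation}
Equation~(\ref{crit}) requires $O_k\ge1/2$ for at least one $k$. For that state we
may take $d=1/\sqrt2$, so
\begin{eqnarray}
&&|M^2-M_k^2|\le2\sqrt2\,M_k\Gamma_k,\nonumber\\
&&3-2\sqrt2\le\frac{M\Gamma}{M_k\Gamma_k}\le3+2\sqrt2.\label{universal}
\end{eqnarray}
By part (ii), these constants are approached as $p_2\to p_1$.

\subsection{The relative strength and the unresolved remainder}\label{sec2D}

We next recover the two signals from a fitted pole $p$ in a single channel.
Stationarity of Eq.~(\ref{H2}) in $r$ and $p$ makes $G$ orthogonal to $1/(s-p)$ and
$1/(s-p)^2$. By Cauchy's formula, $G(p^*)=G'(p^*)=0$, which are the conditions of
Meier and Luenberger \cite{ML}. Over the denominator $(s-p)(s-p_1)(s-p_2)$, the
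numerator of $G$ is at most quadratic, so it is proportional to $(s-p^*)^2$. Its
value at $s=p$ is $-r(p-p_1)(p-p_2)$.

Equation~(\ref{Fp}) is therefore the only line shape with fitted pole $p$. Its
residues give
\begin{equation}
\frac{r_2}{r_1}=-\frac{p-p_1}{p-p_2}
\left(\frac{p^*-p_2}{p^*-p_1}\right)^2.\label{inv}
\end{equation}
Conversely, for a given $r_2/r_1$, the fitted poles are exactly the solutions of
Eq.~(\ref{inv}) that satisfy Eq.~(\ref{crit}).

The $k$th term of $F$ alone would give $Z_{\max}^2=2\pi|r_k|^2/\gamma_k$. It is thus
natural to define the relative strength $\kappa$ and phase $\varphi$ by
$\kappa e^{i\varphi}=(r_2/r_1)\sqrt{\gamma_1/\gamma_2}$. From Eqs.~(\ref{alpha})
and (\ref{inv}),
\begin{equation}
\kappa=\frac{\sin2\alpha_1}{\sin2\alpha_2}
=\sqrt{\frac{O_1(1-O_1)}{O_2(1-O_2)}}.\label{kappa}
\end{equation}
On the boundary $O_1+O_2=1$ the two signals have equal strength.

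If $\kappa<1$, Eq.~(\ref{kappa}) gives $(O_1-O_2)(O_1+O_2-1)>0$, so that $O_1>1/2$.
It also gives $4O_1(1-O_1)\le\kappa^2$. For every phase, the fitted pole then lies
in the disk (\ref{disk}) around $p_1$ with
\begin{equation}
d^2=\tfrac12\big(1-\sqrt{1-\kappa^2}\big).\label{dk}
\end{equation}

The part of the signal that the fit misses is also fixed. On the real axis
$u=e^{i\vartheta}$ and $\gamma\,ds/(\pi|s-p|^2)=|d\vartheta|/2\pi$. From
Eqs.~(\ref{Fp}) and (\ref{bracket}), the ratio
$\epsilon=\chi^2_{\min}/Z_{\max}^2$ is
\begin{eqnarray}
\epsilon&=&\int_0^{2\pi}\frac{d\vartheta}{2\pi}
\frac{|a_1a_2|^2}{|u-a_1|^2|u-a_2|^2}\nonumber\\
&=&\frac{|a_1a_2|^2\,(1-|a_1a_2|^2)}{O_1O_2\,|1-a_1a_2^*|^2},\label{eps0}
\end{eqnarray}
where the integral is evaluated by residues. The overlap of the two true poles is
\begin{equation}
O_{12}=\frac{4\gamma_1\gamma_2}{|p_1^*-p_2|^2}=\frac{O_1O_2}{|1-a_1a_2^*|^2},
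\end{equation}
and so
\begin{equation}
\epsilon=O_{12}\frac{(1-O_1)(1-O_2)(O_1+O_2-O_1O_2)}{(O_1O_2)^2}.\label{eps}
\end{equation}
A two-resonance fit lowers $\chi^2$ by a further $\epsilon Z_{\max}^2$. The factor
$\epsilon$ depends only on the three poles and not on $Q$. Equation~(\ref{crit})
implies $|a_1a_2|^2\le O_1O_2$ and $|a_1a_2|\le1/2$, so Eq.~(\ref{eps0}) gives
$\epsilon\le(1+|a_1a_2|)/(1-|a_1a_2|)\le3$.

For a combined fit, project $F$ on the direction of the vector $F(p^*)$. This
leaves $Z(p)$ unchanged and does not increase $Z$ elsewhere, so $p$ is a fitted pole
of the projection. Equations (\ref{inv}) and (\ref{kappa}) apply to that
combination of channels, and Eq.~(\ref{eps}) becomes a lower bound.

\subsection{Departures from the ideal scan}\label{sec2E}

Equation~(\ref{bound}) shows that the criterion is stable under small changes of
the data or of the weight.

First, let the data be $y+\delta y$, where $\delta y$ represents a fluctuation, a
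third resonance or an error in the continuum. Let $\nu^2$ be the largest gain in
$\chi^2$ that one resonance can obtain from $\delta y$ alone. At fixed $p$, $Z$ is
the norm of an orthogonal projection of the data, so it changes by at most $\nu$.
The new fitted pole thus has an unperturbed value $Z\ge Z_{\max}-2\nu$. It either
satisfies Eq.~(\ref{crit}) or obeys
\begin{equation}
\sin(\alpha_1+\alpha_2)\ge1-2\nu/Z_{\max}.
\end{equation}

Second, let the actual weight be any function between $W$ and $KW$, with $K\geq1$.
At its fitted pole, the ideal $\chi^2(p)$ is at most $K\chi^2_{\min}$. That pole
either satisfies Eq.~(\ref{crit}) or obeys
\begin{equation}
\cos^2(\alpha_1+\alpha_2)\le(K-1)\,\epsilon,
\end{equation}
where $\epsilon$ refers to the ideal fit.

\section{Numerical results}\label{sec3}

The numbers in this section follow from the formulas above and from published
resonance parameters. No cross section data have been refitted. The BESIII scan is
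discrete and its continuum is not a polynomial, so treating it by Eq.~(\ref{chi})
is an approximation. Deviations quoted in units of $\sigma$ use only the
experimental errors, added in quadrature.

\begin{table}[htb]
\caption{Overlaps at the central values of Table~\ref{tab:exp}. A structure is
attainable when $O_1+O_2\ge1$.}\label{tab:O}
\begin{tabular}{lccccc}
\toprule
 & \multicolumn{2}{c}{Set I} & \multicolumn{3}{c}{$O_1+O_2$}\\
Final state & $O_1$ & $O_2$ & Set I & Set II & Set III\\
\midrule
$\omega\eta$ & 0.992 & 0.422 & 1.41 & 0.96 & 1.35\\
$\omega\pi^0\pi^0$ & 0.733 & 0.577 & 1.31 & 0.62 & 1.10\\
$\omega\pi\pi$, total & 0.780 & 0.771 & 1.55 & 0.85 & 1.36\\
$\omega\pi\pi$, subprocesses & 0.926 & 0.498 & 1.42 & 0.77 & 1.24\\
$\omega\eta'$ & 0.912 & 0.466 & 1.38 & 1.16 & 1.41\\
$\rho\pi$, $\rho(1450)\pi$ & 0.638 & 0.193 & 0.83 & 1.17 & 1.04\\
\bottomrule
\end{tabular}
\end{table}

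Table~\ref{tab:O} gives the overlaps. With the unmixed poles, all five structures
with an $\omega$ in the final state lie well inside the attainable region. Three of
them were reported after Ref.~\cite{Zhou}. The small width in $\omega\pi^0\pi^0$ is
no difficulty: at $M=2222$ MeV these two states, each about 100 MeV wide, can
produce fitted widths down to 37 MeV.

\begin{table}[htb]
\caption{Strength $\kappa$ and phase $\varphi$ of the $\omega(3D)$ signal relative
to the $\omega(4S)$ signal, and the unresolved fraction $\epsilon$. The entries use
central values and set I, for which $O_{12}=0.479$.}\label{tab:inv}
\begin{tabular}{lccc}
\toprule
Final state & $\kappa$ & $\varphi$ & $\epsilon$\\
\midrule
$\omega\eta$ & 0.18 & $214^\circ$ & 0.012\\
$\omega\pi^0\pi^0$ & 0.90 & $176^\circ$ & 0.27\\
$\omega\pi\pi$, total & 0.98 & $119^\circ$ & 0.06\\
$\omega\pi\pi$, subprocesses & 0.52 & $159^\circ$ & $\ge0.08$\\
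$\omega\eta'$ & 0.57 & $282^\circ$ & 0.12\\
\bottomrule
\end{tabular}
\end{table}

The inversion is shown in Table~\ref{tab:inv}. Its first two rows can be checked
against Ref.~\cite{Zhou}, which fitted the actual scan points. From the published
masses and widths alone, we recover both findings of that work: the $\omega(4S)$
dominates $\omega\eta$, and the two signals are comparable in $\omega\pi^0\pi^0$.
The phase differences fitted there are $194^\circ$ in $\omega\eta$ and $187^\circ$ in
the leading $b_1(1235)\pi$ cascade, to be compared with our $214^\circ$ and
$176^\circ$.

This agreement of phases is only qualitative. The factors in Eqs.~(\ref{Rk}) and
(\ref{rk}) can shift $\varphi$ relative to the amplitude phase by several tens of
degrees. Moreover, the $\omega\eta$ measurement is compatible with $\kappa=0$, where
$\varphi$ is undefined.

The formulas can also be used in the forward direction. Suppose that the continuum
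dominates Eq.~(\ref{Rk}) and that its ratio to $Q$ is similar at the two poles.
Then $r_k\propto M_k^2g_k/f_k$, with the decay couplings $g_k$ and decay constants
$f_k$ of Ref.~\cite{Zhou}. For both $\omega\eta$ and $\rho\pi$ these are $g_1=0.5$
and $g_2=0.3\ {\rm GeV}^{-1}$, with $f_1=264$ and $f_2=532$, which gives
$\kappa\simeq0.34$. For this $\kappa$, Eqs.~(\ref{disk}) and (\ref{dk}) imply
\begin{equation}
2161<M<2199\ {\rm MeV},\qquad 72<\Gamma<149\ {\rm MeV}\label{window}
\end{equation}
for every phase. The $\omega\eta$ measurement lies in this window. For
$\varphi=194^\circ$, Eq.~(\ref{inv}) is solved by $M\simeq2181$ MeV and
$\Gamma\simeq74$ MeV, in agreement with that measurement.

The $Y(2119)$ lies $2.3\sigma$ below the mass window (\ref{window}), so no choice of
phase reproduces its central values with these couplings. With free couplings it is
only slightly outside the region of set I. The point $(M,\Gamma)=(2128,84)$ MeV,
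half a standard deviation away in each variable, already satisfies
Eq.~(\ref{crit}), though it needs $\kappa\simeq1$.

The mixed poles of set II accommodate the $Y(2119)$ by construction, but they lose
the central values of four other entries. The largest discrepancy is in
$\omega\pi^0\pi^0$. At $M=2222$ MeV, Eq.~(\ref{crit}) requires
\begin{equation}
\Gamma\gtrsim130\ {\rm MeV}\qquad\text{(set II)},
\end{equation}
whereas the measured width is $59\pm31$ MeV. This $2.3\sigma$ tension does not
depend on the dielectron widths, branching ratios or phases of the mixed states. It
is not yet an exclusion, but a better measurement of this one width would test
whether that pair can account for the channel.

Large mixing is not required by the resonance parameters themselves. With set III,
all six central values are attainable from the same two poles. Its 30 MeV shift is
within the accuracy of the potential model, which gives, for example, 1633 MeV for
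the $\omega(1650)$, measured at $1670\pm30$ MeV \cite{Wang}. Another possibility uses
the predicted $\omega(2D)$, with mass 2003 MeV and width 181 MeV \cite{Wang}. Paired
with the unshifted $\omega(4S)$, it gives an overlap sum $0.43+0.64=1.07$ at the
$Y(2119)$. Both options need two signals of nearly equal strength in the
three-pion channels, which a decay calculation would have to confirm.

Finally, the last column of Table~\ref{tab:inv} indicates where the two states can
be separated. At the central $\omega\pi^0\pi^0$ parameters, a second resonance lowers
$\chi^2$ by 25 once the first has lowered it by about 93. In $\omega\eta$ the
corresponding figure is about 2000. These estimates are sensitive to the poorly
known widths, as the $\omega\pi\pi$ rows show. They also presuppose a dense scan,
while BESIII has no point between 2.2324 and 2.3094 GeV, where the $\omega(3D)$ is
predicted.

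\section{Discussion and conclusion}\label{sec4}

Interference between neighboring states is often invoked when resonance parameters
change from one final state to another. We have determined exactly what it can do
for two states, in the class of fits defined in Sec.~\ref{sec2B}. A mass and width
can be produced if and only if $O_1+O_2\ge1$. Outside this region,
Eq.~(\ref{bound}) gives the least possible cost in $\chi^2$. Inside it,
Eqs.~(\ref{inv}) and (\ref{eps}) give the ratio of the two signals and the
statistics needed to resolve them.

For the $\omega$ family, this extends the conclusion of Ref.~\cite{Zhou} from two
measurements to five and removes its reliance on a decay model. It also shows that
one pair of poles can give all six reported sets of parameters, and that the mixed
pair of Ref.~\cite{Bai} is in mild tension with the $\omega\pi^0\pi^0$ width for any
couplings.

Three limitations should be kept in mind. The results are exact for the continuous
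scans of Eq.~(\ref{chi}), and we have not bounded the error made in applying them to
the sparse BESIII scan. The criterion concerns masses and widths, not absolute
rates. In particular, the two solutions $\Gamma_{e^+e^-}\mathcal B\simeq3$ and 6 eV
reported for $\omega\eta'$ \cite{BESetap} remain large compared with the entire
predicted dielectron width of the $\omega(4S)$, 7 eV \cite{Wang}. Lastly, we have not
found the corresponding boundary for three or more poles.

New scan points between 2.23 and 2.31 GeV, especially in $\omega\pi\pi$, would bring
the experiment closer to the setting treated here and would discriminate between
the unmixed and mixed spectra. Since the derivation does not use the nature of the
states, the same test applies to any structure that is ascribed to two interfering
resonances.

\end{document}
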